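# Fractal singular sets in the non-local Massari problem and for non-local almost minimal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $s\in(0,1)$, we prove that every closed subset of $\mathbb R^{n-8}$ is, in the unit ball, the singular set of a minimizer of the non-local Massari problem in $\mathbb R^n$, with a prescribed curvature that is $C^\infty$ and arbitrarily small. For small $s$ the same holds for closed subsets of $\mathbb R^{n-7}$.

We also show that the Hausdorff dimensions of the singular sets of non-local almost minimal sets fill the whole interval allowed by dimension reduction. Finally, we obtain arbitrary closed singular sets for smooth translation invariant perturbations of the fractional perimeter, with no forcing term.

## 1. Introduction and main results

This paper asks which sets can occur as the singular set of a non-local almost minimal boundary, in particular when the boundary solves the prescribed curvature problem with smooth data.

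Given $s\in(0,1)$ and a bounded Lipschitz domain $\Omega\subset\mathbb R^n$, we set, as in [CRS],
$$
\mathcal L(A,B):=\int_A\int_B\frac{dX\,dX'}{|X-X'|^{n+s}},\qquad
\operatorname{Per}_s(E,\Omega):=\mathcal L(E\cap\Omega,E^c)+\mathcal L(E\setminus\Omega,\Omega\setminus E).
$$

**Definition 1.1.** A set $E$ of finite $s$-perimeter is *$\Lambda$-minimal* in $\Omega$ if
$$\operatorname{Per}_s(E,\Omega)\le \operatorname{Per}_s(F,\Omega)+\Lambda|E\Delta F|$$
whenever $E\Delta F\subseteq\Omega$. It is a *minimizer of the non-local Massari problem* with datum $H$ if it minimizes, among the same competitors,
$$
\mathscr J^H(F):=\operatorname{Per}_s(F,\Omega)+\int_{F\cap\Omega}H.
$$

Minimizers of $\mathscr J^H$ are $\|H\|_{L^\infty}$-minimal. The regularity theory for these sets is due to Dipierro, Valdinoci and Villa [DVV]; see also [DSVV]. Their blow-up limits are minimal cones. The singular set $\Sigma_E$ is the closed set of boundary points where these cones are not half-spaces. By [DVV, Theorem 1.6], $\dim_{\mathcal H}\Sigma_E\le n-3$, and the sharpness of this bound is posed there as a question.

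Let $n_s$ be the least dimension in which a singular minimal cone exists. The dimension reduction in [DVV, Section 4] gives
$$
\dim_{\mathcal H}\Sigma_E\le n-n_s. \tag{1.1}
$$
It is known that $3\le n_s\le8$ for all $s$ [SV, dPW], that $n_s=8$ for $s$ close to $1$ [CV, NP], and that $4\le n_s\le 7$ for small $s$ [Ts, Pa]. The singular minimizers in these works are cones, which give only linear subspaces as singular sets. We show that the singular set can be any closed subset of such a subspace.

We write $X=(x,y)\in\mathbb R^k\times\mathbb R^m$, with $n=k+m$ and $m\ge1$.

### 1.1. The non-local Massari problem

Our main result is the following. The constant $s_*>0$ in it comes from [Pa].

**Theorem 1.2 (Prescribed singular set).** *Assume that either $k=8$ and $s\in(0,1)$, or $k=7$ and $s\in(0,s_*)$. Let $Z\subseteq\mathbb R^{n-k}$ be any closed set, and let $j\in\mathbb N$ and $\eta>0$.*

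*Then there exist $H\in C^\infty_c(\mathbb R^n)$, with $\|H\|_{C^j}\le\eta$, and a set $E\subset\mathbb R^n$ such that:*

1. *$E$ is the unique minimizer of $\mathscr J^H$ in $B_1$ with external datum $E\setminus B_1$;*
2. *in $B_1$ we have $\Sigma_E=\{0\}\times Z$, and the rest of $\partial E$ is a smooth hypersurface.*

Thus every number in $[0,n-k]$ is the dimension of the singular set of a minimizer with smooth data. For $s$ close to $1$, these are all the values permitted by (1.1). The singular set can also be a convergent sequence together with its limit, or a Cantor set of positive $(n-k)$-dimensional measure.

**Remark 1.3.** For the classical area functional, Simon [Si] constructed stable minimal hypersurfaces with an arbitrary closed singular set, in smooth metrics close to the Euclidean one. Liu [Li] recently proved that they are area minimizing. Theorem 1.2 is the non-local counterpart of these results, with a forcing term in place of a change of metric. The dimensions in $(n-8,n-7]$, obtained here for small $s$, cannot occur in the classical theory.

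As in [Si], we replace the slices of a singular cylinder over $y\notin Z$ by small copies of a smooth minimizer, in the spirit of Hardt and Simon [HS]. Slowly varying leaves of this kind are also used in [ES, HSp].

The new difficulty is that every modification is felt everywhere. The effect of one component of $\mathbb R^m\setminus Z$ is much larger than the modification allowed near $Z$, and it must be cancelled exactly. We proceed in three steps.

1. We remove from the equation the interactions beyond a range that shrinks to zero at $Z$. The truncated equation admits barriers that pinch at $Z$ (Proposition 5.2).
2. We solve the truncated equation between the barriers. The removed interactions add up to a smooth function, which is the datum $H$ (Lemma 5.1 and Proposition 5.3).
3. A weighted blow-up argument shows that every minimizer of the full problem coincides with this solution (Section 6).

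### 1.2. The size of the singular set of almost minimal sets

For almost minimal sets, a simpler construction works in the critical dimension for every $s$.

**Theorem 1.4.** *Let $s\in(0,1)$, $n>n_s$ and $\Lambda>0$. For every closed set $Z\subseteq\mathbb R^{n-n_s}$ there is a set $E\subset\mathbb R^n$ that is $\Lambda$-minimal in every ball and satisfies $\Sigma_E=\{0\}\times Z$.*

*In particular, the Hausdorff dimensions of the nonempty singular sets of $\Lambda$-minimal sets in $\mathbb R^n$ form exactly the interval $[0,n-n_s]$.*

The proof is in Section 4.

### 1.3. Translation invariant perimeters

The forcing term in Theorem 1.2 can be produced by the external datum, after a small change of the kernel. Let $\operatorname{Per}_{\mathcal K}$ denote the perimeter with kernel $\mathcal K(X-X')$.

**Theorem 1.5.** *Let $k$, $s$, $Z$, $j$ and $\eta$ be as in Theorem 1.2. There is an even function $\kappa\in C_c^\infty(\mathbb R^n\setminus\{0\})$, with $\|\kappa\|_{C^j}\le\eta$, such that the following holds for $\mathcal K(X):=(1+\kappa(X))|X|^{-n-s}$.*

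*For a suitable external datum, $\operatorname{Per}_{\mathcal K}(\cdot,B_1)$ has a unique minimizer, and its singular set in $B_1$ is $\{0\}\times Z$.*

The proof is in Section 7. We do not determine $n_s$, and we leave open whether fractal singular sets occur for the exact fractional kernel with $H\equiv0$.

## 2. Preliminary facts

### 2.1. Notation and known results

Boundaries are understood in the measure theoretic sense. An *entire minimizer* is a set that is $0$-minimal in every ball. We write $f\simeq g$ if $cg\le f\le Cg$, and we denote surface measure by $d\sigma$. We fix a smooth function $b:[0,\infty)\to[0,1]$ with $b=1$ on $[0,1]$ and $b=0$ on $[2,\infty)$.

With $K(X):=|X|^{-n-s}$ and $\widetilde\chi_F:=\chi_{F^c}-\chi_F$, the non-local mean curvature and the Jacobi operator are
$$
\mathcal M[F](X):=\mathrm{p.v.}\!\int\widetilde\chi_F(X')K(X-X')\,dX',\qquad
J\phi(p):=\mathrm{p.v.}\!\int_{\partial F}\big(\phi(q)-\nu_p\cdot\nu_q\,\phi(p)\big)K(p-q)\,d\sigma_q .
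$$
Here $\nu$ is the outer normal, and the sign of $\mathcal M$ is opposite to that in [DVV]. The derivative of $\mathcal M$ under a normal velocity $\phi$ is $-2J\phi$; see [DdPW].

We use the same notation in $\mathbb R^k$, with kernel $|x|^{-k-s}$. Passing from $T\subset\mathbb R^k$ to $T\times\mathbb R^m$ multiplies $\mathcal M$ and $J$ by a positive constant, and preserves entire minimizers [CRS, Theorem 10.1].

At a $C^2$ boundary point, $K$ is integrable over the symmetric difference between $F$ and its tangent half-space. Hence the principal value defining $\mathcal M$ may also be computed by removing the slabs $\{|y'-y|<\xi\}$.

We use the following results.

**(F1)** Almost minimal sets satisfy uniform density estimates and are compact, with local Hausdorff convergence of their boundaries [DVV, Section 2]. The proof of the lower bound $|F\cap B_r(X)|\ge cr^n$ only uses competitors obtained by removing subsets of $F\cap B_r(X)$.

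**(F2)** There is $\varepsilon_0>0$ with the following property. If $F$ is $1$-minimal in $B_1$, and $\{X_n<-\varepsilon_0\}\subseteq F\subseteq\{X_n<\varepsilon_0\}$ in $B_1$, then $\partial F\cap B_{1/2}$ is a $C^{1,\alpha}$ graph for every $\alpha<s$, with uniform estimates [DVV, Theorem 1.4].

If $F$ also minimizes $\mathscr J^h$ near each of its boundary points, with $h$ smooth, then the graph is smooth, with interior bounds depending on the derivatives of $h$. This is the bootstrap of [BFV], where $h$ is added to the smooth term produced by the distant part of $F$.

**(F3)** If $F_1\subseteq F_2$ are $0$-minimal in a ball and share a boundary point in it, then $F_1=F_2$ [DSV].

**(F4)** If $E=\{w<t\}$ and $F\Delta E\subseteq\Omega$, the calibration inequality of [Ca] reads
$$
\operatorname{Per}_s(F,\Omega)-\operatorname{Per}_s(E,\Omega)\ge\int(\chi_F-\chi_E)(X)\,\mathcal M[\{w<w(X)\}](X)\,dX .
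$$
It follows by integrating
$$|\chi_F(X)-\chi_F(X')|\ge\operatorname{sgn}(w(X')-w(X))\,(\chi_F(X)-\chi_F(X')),$$
which is an equality for $E$, against a truncated kernel. It therefore holds whenever the relevant level sets are null and their truncated curvatures converge with an integrable majorant. In particular, $C^2$ sets are locally $\Lambda$-minimal, with $\Lambda$ controlled by their $C^2$ bounds.

The next two lemmata are proved in Appendix A.

**Lemma 2.1 (Euler–Lagrange inequality).** *Let $F\subseteq G$, with $\partial G$ of class $C^2$ near $X_0\in\partial F\cap\partial G$. Let $h$ be continuous, and suppose that $\mathscr J^h(F)\le\mathscr J^h(F\setminus A)$ for all $A\subseteq F$ contained in some neighborhood of $X_0$. Then*
$$
\mathcal M[G](X_0)+2\int_{G\setminus F}K(X_0-X')\,dX'+h(X_0)\le0 .
$$

**Lemma 2.2.** *Suppose that $F_1$ and $F_2$ are, in $B_1$, the subgraphs of $f_1$ and $f_2$, where $f_i(0)=0$ and $\|f_i\|_{C^2}\le M$. Then, for $\tau\le1/2$,*
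$$
\Big|\,\mathrm{p.v.}\!\int(\chi_{F_1}-\chi_{F_2})(X)\,b(|X|/\tau)K(X)\,dX\Big|\le C_M\,\tau^{1-s}\|f_1-f_2\|_{C^2}.
$$

### 2.2. The two model cones

Write $x=(u,v)$, and set
$$
\Phi(x):=|x|^2\big(|u|^2-\alpha^2|v|^2\big),\qquad \mathcal C:=\{\Phi<0\}\subset\mathbb R^k .
$$
For $k=8$ we take $u,v\in\mathbb R^4$ and $\alpha=1$. For $k=7$ we take $u\in\mathbb R^3$, $v\in\mathbb R^4$, and the unique $\alpha$ for which $\mathcal M[\mathcal C]=0$ [DdPW]. We call these the *model cones*.

For $s$ as in Theorem 1.2, they are entire minimizers and
$$
\Phi(x)\,\mathcal M[\{\Phi<\Phi(x)\}](x)\ge c\,\Phi(x)^2\qquad\text{for }|x|=1. \tag{2.1}
$$
For $k=8$ this is [dPW, Theorem 1.1 and Lemma 3.1]. For $k=7$ it is [Pa, Theorem 1.1 and the proof of Proposition 2.2].

By symmetry, $J(|\cdot|^{-\beta})=\mathfrak j(\beta)|\cdot|^{-\beta-1-s}$ on $\partial\mathcal C$, for $\beta\in(-1-s,k-1)$.

**Lemma 2.3.** *We have $\mathfrak j<0$ in a neighborhood of $[2,3]$.*

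*Proof.* The function $\mathfrak j$ is convex, and inversion in the unit sphere gives $\mathfrak j(\beta)=\mathfrak j(k-2-s-\beta)$.

For $k=8$, it is shown in [dPW, Section 4] that $\mathfrak j(2)<0$. Hence $\mathfrak j<0$ on $[2,4-s]$.

For $k=7$, let $t\to0^+$. Where $|x|\gg t^{1/4}$, the level $\{\Phi=t\}$ is a normal graph over $\partial\mathcal C$ of height $(c_0+o(1))\,t|x|^{-3}$, with $c_0>0$. A ball of radius $Ct^{1/4}$ has volume $o(t)$. The curvature of $\{\Phi<t\}$ at points with $|x|=1$ is therefore $-2c_0\,\mathfrak j(3)\,t+o(t)$. By (2.1) we get $\mathfrak j(3)<0$, so $\mathfrak j<0$ on $[2-s,3]$. ∎

## 3. A foliation around the cone

In this section $\mathcal C\subset\mathbb R^k$ is either a model cone or any singular minimal cone with $k=n_s$. In the second case, dimension reduction shows that $\partial\mathcal C$ is smooth away from the origin.

**Proposition 3.1.** *There is an entire minimizer $S\supset\mathcal C$, with smooth boundary $\Gamma$ and $\operatorname{dist}(0,\Gamma)=1$, such that the sets $S_\lambda:=\lambda S$ increase with $\lambda>0$. They converge to $\mathcal C$ as $\lambda\to0$, smoothly away from the origin.*

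*The function $\Psi(p):=p\cdot\nu_p$ is positive on $\Gamma$ and satisfies $J\Psi=0$. There is a smooth function $\psi>0$ such that*
$$
\Psi(p)\simeq\psi(|p|),\qquad |p|\,|\nabla\Psi(p)|\le C\psi(|p|),\qquad r|\psi'|+r^2|\psi''|\le C\psi, \tag{3.1}
$$
$$
\psi(r_2)\le C\psi(r_1)\qquad\text{for } \tfrac14\le r_1\le r_2. \tag{3.2}
$$
*For the model cones, $S=-S$ and there is $\gamma\in(0,2)$ such that*
$$
r_1^\gamma\,\psi(r_1)\le C\,r_2^\gamma\,\psi(r_2)\qquad\text{for } \tfrac14\le r_1\le r_2. \tag{3.3}
$$

*Proof.* **Existence.** Let $\mathcal C_\eta$ be the union of the cones $O\mathcal C$ over all rotations with $\|O-\mathrm{Id}\|<\eta$. By submodularity of the perimeter, there is a largest minimizer $F_\eta$ of $\operatorname{Per}_s(\cdot,B_1)$ with external datum $\mathcal C_\eta$. It inherits the symmetries of $\mathcal C$.

Submodularity also shows that $F_\eta$ contains each of the minimizers $O\mathcal C$, so $F_\eta\supseteq\mathcal C_\eta$. For $\lambda>1$, the set $\lambda F_\eta$ is the largest minimizer in $B_\lambda$, and it contains $F_\eta$ outside $B_1$. The same comparison gives $F_\eta\subseteq\lambda F_\eta$.

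By (F3), $r_\eta:=\operatorname{dist}(0,\partial F_\eta)>0$. Any limit of $F_\eta$ as $\eta\to0$ contains $\mathcal C$ and has the same external datum and energy. It is thus an entire minimizer, and it equals $\mathcal C$ by (F3). Hence $r_\eta\to0$.

Let $S$ be a limit of $F_\eta/r_\eta$. It is an entire minimizer with $\mathcal C\subset S\subseteq\lambda S$ for $\lambda>1$, and $\operatorname{dist}(0,\partial S)=1$. The decreasing limit of $\lambda S$ as $\lambda\to0$ is a nontrivial minimal cone containing $\mathcal C$. It equals $\mathcal C$ by (F3), and the convergence is smooth away from the origin by (F2).

**Smoothness.** A tangent cone $T$ to $S$ at $p\in\partial S$ satisfies $T\subseteq T+\tau p$ for $\tau>0$. We check that $T$ is a half-space.

If $k=n_s$, then $\partial T$ is smooth away from the origin. The $0$-homogeneous function $\nu\cdot p$ attains its minimum $a\ge0$ at some point $q_0$, where
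$$
0=J(\nu\cdot p)(q_0)=\int_{\partial T}\frac{(\nu_q\cdot p-a)+a(1-\nu_q\cdot\nu_{q_0})}{|q-q_0|^{k+s}}\,d\sigma_q .
$$
So either $\nu$ is constant or $T$ is a cylinder in the direction $p$. In both cases $T$ is a half-space.

For a model cone, $T$ is invariant under the translations tangent to the orbit of $p=(u_0,v_0)$. If $u_0$ and $v_0$ are both nonzero, $T$ is a cylinder over a planar cone, which is flat by [SV]. If $v_0=0$, monotonicity and invariance under rotations of $v$ give $T=\{u\cdot u_0<a|v|\}$ for some $a\in\mathbb R$. Either this set or its complement is convex, so $\mathcal M[T]=0$ forces $a=0$. The case $u_0=0$ is the same.

Thus $\Gamma$ is smooth. By the convergence to $\mathcal C$, it has uniformly bounded geometry at scale $|p|$ near each point $p$. In particular, it has tangent balls of radius $c|p|$ on both sides, and its area in any ball of radius $t$ is at most $Ct^{k-1}$.

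Differentiating the identity $\mathcal M[\lambda S]=0$ gives $J\Psi=0$. Since $\Psi\ge0$ and $\Psi\not\equiv0$, this equation forces $\Psi>0$.

**Proof of (3.1).** Define
$$
\psi(r):=r^{1+s}\int_\Gamma\frac{\Psi(q)}{(r+|q|)^{k+s}}\,d\sigma_q .
$$
This is finite because $\Psi(q)\le|q|$, and it satisfies the last bound in (3.1).

Fix $p$ and rescale so that $|p|=1$. Near $p$, the operator $J$ is an elliptic pseudodifferential operator of order $1+s$, with uniform bounds. Interior estimates give $\Psi(p)+|\nabla\Psi(p)|\le C\psi(1)$.

For the lower bound, let $f(q):=b(4|q-p|)$, and let $t\le\Psi(p)$ be the largest number such that $tf\le\Psi$. At a contact point $q_0$,
$$
0=J\Psi(q_0)=t\,Jf(q_0)+\int_\Gamma\frac{(\Psi-tf)(q)}{|q-q_0|^{k+s}}\,d\sigma_q\ge c\psi(1)-Ct .
$$
This proves (3.1). It now suffices to prove (3.2) and (3.3) for $r_1\ge1$ and $r:=r_2$ large.

**Proof of (3.2).** Let $p$ minimize $\Psi$ on $\Gamma\cap\overline{B_r}$. If $|p|\ge r/2$, then $\Psi(p)\ge c\psi(r)$ by (3.1). Otherwise the same bound follows from
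$$
0=J\Psi(p)\ge\int_{\Gamma\setminus B_r}\frac{\Psi(q)-\Psi(p)}{|q-p|^{k+s}}\,d\sigma_q\ge\big(c\psi(r)-C\Psi(p)\big)r^{-1-s}.
$$

**Proof of (3.3).** By Lemma 2.3, we can choose $0<\gamma_1<\gamma<2$ and $\gamma_2>3$ with $\mathfrak j<0$ on $[\gamma_1,\gamma_2]$. By scaling and the convergence to $\mathcal C$, there is $r_0$ such that, on $\Gamma$,
$$
J(|\cdot|^{-\beta})(p)\le-c|p|^{-\beta-1-s}\qquad\text{for }|p|\ge r_0\text{ and }\beta\in\{\gamma_1,\gamma,2,\gamma_2\}. \tag{3.4}
$$
We claim that $M(r):=\max_{\Gamma\cap\overline{B_r}}|p|^\gamma\Psi(p)$ is unbounded.

Suppose not. For every $\tau>0$, the ratio $\Psi/(|p|^{-\gamma_2}+\tau|p|^{-\gamma_1})$ then attains its maximum, and by (3.4) it does so in $B_{r_0}$. Letting $\tau\to0$ gives $\Psi\le C|p|^{-\gamma_2}$. Since $\Psi(x/\lambda)$ is the normal velocity of $\partial S_\lambda$ at $x$, we get $\operatorname{dist}(x,\mathcal C)\le C|x|^{-\gamma_2}$ for large $x\in S$.

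As $\gamma_2>3$, the function $\Phi$ attains a positive maximum $t$ on $\overline S$, at some $p\in\Gamma$. Then $0=\mathcal M[S](p)\ge\mathcal M[\{\Phi<t\}](p)$. This contradicts (2.1) and proves the claim.

For large $r$, the maximum $M(r)$ is therefore attained at a point with $|p|\ge r_0$. If $|p|\ge r/2$, then $M(r)\le Cr^\gamma\psi(r)$ by (3.1). Otherwise the same bound follows from
$$
0=J\Psi(p)\le M(r)\,J(|\cdot|^{-\gamma})(p)+\int_{\Gamma\setminus B_r}\frac{\Psi(q)\,d\sigma_q}{|q-p|^{k+s}}\le-cM(r)\,r^{-\gamma-1-s}+C\psi(r)\,r^{-1-s}.\qquad∎
$$

We record some consequences. Set $S_0:=\mathcal C$ and $\psi_\lambda(r):=\lambda\psi(r/\lambda)$, and let $\mathsf d_\lambda$ be the signed distance from $\partial S_\lambda$, negative inside.

In the region $\{|\mathsf d_\lambda|\le c|x|\}$ we have $\partial_\lambda \mathsf d_\lambda(x)=-\Psi(\pi(x/\lambda))$, where $\pi$ is the projection onto $\Gamma$. Hence, in this region,
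$$
-\lambda\partial_\lambda\mathsf d_\lambda\simeq\psi_\lambda(|x|),\qquad |(\lambda\partial_\lambda)^2\mathsf d_\lambda|+|x|\,|\nabla\lambda\partial_\lambda\mathsf d_\lambda|\le C\psi_\lambda(|x|)\le C\lambda. \tag{3.5}
$$
Since $\Psi$ is bounded,
$$
S_\lambda\subseteq\{\operatorname{dist}(\cdot,\mathcal C)\le C\lambda\}. \tag{3.6}
$$

Proposition 3.1 also applies to the complement of $\mathcal C$. Taking complements again, we extend $S_\lambda$ to an increasing family of entire minimizers indexed by $\lambda\in\mathbb R$. For the model cones, (3.3) gives
$$
\text{any two distinct leaves }\partial S_\lambda,\ \partial S_{\lambda'}\text{ are at distance at least }c_{\lambda,\lambda'}|x|^{-\gamma}\text{ for large }|x|. \tag{3.7}
$$

**Lemma 3.2 (A strict supersolution).** *For a model cone, there is a smooth function $\vartheta>0$ on $\mathbb R^k$ such that $\vartheta\le|x|^{-2}$, with equality for large $|x|$, and $J\vartheta<0$ on $\Gamma$.*

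*Proof.* Extend $\Psi$ smoothly to $\mathbb R^k$ so that $\Psi(x)\simeq\psi(1+|x|)$. By (3.3), $|x|^2\Psi\to\infty$ at infinity. Let $g$ be smooth and concave, with $g(\tau)=\tau$ for $\tau\le1/2$ and $g=1$ for $\tau\ge2$. Set
$$\vartheta:=|x|^{-2}g(a|x|^2\Psi),$$
with $a>0$ so small that $a|x|^2\Psi\le1/2$ in $B_{r_0}$.

Given $p\in\Gamma$, concavity gives $\vartheta\le a_1\Psi+a_2|\cdot|^{-2}$ with equality at $p$. Here $a_1,a_2\ge0$, and $a_2=0$ if $|p|<r_0$. If $a_2>0$, then $J\vartheta(p)<0$ by (3.4). If $a_2=0$, the same holds because $J\Psi=0$ and the inequality is strict at infinity. ∎

## 4. Modulated leaves and proof of Theorem 1.4

We now let the leaf depend on $y$. We write $\mathbf C:=\mathcal C\times\mathbb R^m$ and, for a function $\ell\ge0$ on $\mathbb R^m$,
$$
E[\ell]:=\{(x,y):x\in S_{\ell(y)}\}.
$$
If $\ell$ is Lipschitz, slicing shows that $E[\ell]$ has locally finite classical perimeter, and hence locally finite $s$-perimeter.

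The next lemma measures the cancellation between the slices at $y+z$ and $y-z$.

**Lemma 4.1.** *Let $T\subset\mathbb R^k$ be smooth, with tangent balls of radius $c|q|$ on both sides at every $q\in\partial T$. Let $T_1$ and $T_2$ be bounded by normal graphs $\phi_1$ and $\phi_2$ over $\partial T$, with $|\phi_i(q)|/|q|$ sufficiently small. Then, for $x\in\partial T$ and $z\in\mathbb R^m\setminus\{0\}$,*
$$
\Big|\int(\chi_{T_1}+\chi_{T_2}-2\chi_T)(x')\,K(x-x',z)\,dx'\Big|\le C\int_{\partial T}\Big(|\phi_1+\phi_2|+\frac{\phi_1^2}{|q|}\Big)K(x-q,z)\,d\sigma_q .
$$

*Proof.* In normal coordinates, the integral on the left is
$$\int_{\partial T}\Big(\int_0^{\phi_1}f\,d\tau+\int_0^{\phi_2}f\,d\tau\Big)d\sigma_q,$$
where $f(\tau)$ is $K(x-q-\tau\nu_q,z)$ times a Jacobian equal to $1+O(|\tau|/|q|)$. The tangent balls give $|(x-q)\cdot\nu_q|\le C|x-q|^2/|q|$. Hence
$$
f(\tau)=\big(1+O(|\tau|/|q|)\big)\big(|x-q|^2+\tau^2+|z|^2\big)^{-\frac{n+s}2}.
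$$
So $f\le CK(x-q,z)$ and $|f(\tau)-f(-\tau)|\le C|\tau|K(x-q,z)/|q|$. We conclude by writing
$$
\int_0^{\phi_1}f\,d\tau+\int_0^{\phi_2}f\,d\tau=\int_0^{\phi_1}\big(f(\tau)-f(-\tau)\big)\,d\tau+\int_{-\phi_1}^{\phi_2}f\,d\tau .\qquad∎
$$

*Proof of Theorem 1.4.* Take $k=n_s$. Let $\ell\ge0$ be smooth, with $|D^2\ell|\le\eta$ and $\operatorname{osc}\ell\le\eta$. We claim that
$$
|\mathcal M[E[\ell]](x,y)|\le C\eta\qquad\text{if }\ell(y)>0\text{ and }x\in\partial S_{\ell(y)}. \tag{4.1}
$$
The cylinder $S_{\ell(y)}\times\mathbb R^m$ has zero curvature. Hence the curvature in (4.1) equals $-\int(V(z)+V(-z))\,dz$, where
$$
V(z):=\int(\chi_{S_{\ell(y+z)}}-\chi_{S_{\ell(y)}})(x')\,K(x-x',z)\,dx' .
$$
Since $\ell\ge0$, we have $|\nabla\ell|^2\le2\eta\ell$.

If $|z|^2\le c\,\ell(y)/\eta$, the leaves at $y\pm z$ are small normal graphs over the leaf at $y$. By (3.5), their height $\phi$, as a function of the index $\lambda$, satisfies $|\partial_\lambda\phi|\le C$ and $|\partial_\lambda^2\phi|\le C/\lambda$. Since $|q|\ge\ell(y)$ on $\partial S_{\ell(y)}$, Lemma 4.1 gives
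$$|V(z)+V(-z)|\le C\eta|z|^{1-m-s}.$$

For all $z$, the boundedness of $\Psi$ gives
$$|V(z)|\le C|\ell(y+z)-\ell(y)|\,|z|^{-m-1-s}.$$
The increment of $\ell$ is at most $\eta$, and it is at most $C\eta|z|^2$ when $|z|^2\ge c\,\ell(y)/\eta$. Altogether,
$$|V(z)+V(-z)|\le C\eta\min\{1,|z|^2\}\,|z|^{-m-1-s}.$$
This proves (4.1). It also shows that the curvatures truncated to $|z|>\xi$ are bounded by $C(\eta+|x|^{-s})$.

Now choose a smooth $\varepsilon\ge0$ with zero set $Z$ and $\|\varepsilon\|_{C^2}\le\eta$, and set $E:=E[\varepsilon]$. The sets $E[\tau\varepsilon]$ with $0<\tau\le1$, and $E[\varepsilon+t]$ with $t>0$, are nested. Their boundaries foliate the complement of $\overline{\mathbf C}$, and (4.1) applies at each point of it.

By (F4), $E$ satisfies the inequality of $C\eta$-minimality against all competitors containing $\mathbf C$. A general competitor $F$ can be replaced by $F\cup\mathbf C$. This does not increase $|E\Delta F|$ or, since $\mathbf C$ is a minimizer, the perimeter. We choose $C\eta\le\Lambda$.

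The boundary of $E$ is smooth where $y\notin Z$. If $y\in Z$, then $\varepsilon(y')\le\eta|y'-y|^2$. By (3.6), $E$ and $\mathbf C$ then have the same blow-ups at $(x,y)$. Therefore $\Sigma_E=\{0\}\times Z$. The last assertion follows from (1.1). ∎

## 5. Construction of a set with smooth prescribed curvature

From now on $\mathcal C$ is a model cone. The curvature of $E[\varepsilon]$ varies at the scale $\varepsilon(y)$, so it need not extend to a smooth function. We correct this by solving a truncated equation.

### 5.1. The long-range interactions

We may assume that $Z\supseteq\{|y|\ge1\}$. Let $U:=\mathbb R^m\setminus Z$, and fix a smooth $\rho\ge0$ with $\{\rho>0\}=U$ and $\|\rho\|_{C^2}\le1$. For a small $\delta>0$, define on $U$
$$
R:=\delta^2\rho^2,\qquad \varepsilon:=e^{-1/\delta-1/\rho},\qquad \mu:=\delta^2\,\psi_\varepsilon(R),
$$
and extend these functions by zero. Constants may depend on $\rho$, but not on $\delta$. We have
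$$
\varepsilon\le C_NR^N\ \text{ for all }N,\qquad |D^if|\le C\rho^{-2i}f\ \text{ for }f\in\{R,\varepsilon,\mu\}\text{ and } i=1,2. \tag{5.1}
$$
In particular, these functions change by a factor $1+O(\delta^2)$ on $B_{4R(y)}(y)$.

For $X=(x,y)$ and $X'=(x',y')$, set
$$
\zeta(y,y'):=b\Big(\frac{|y-y'|^2}{R(y)^2+R(y')^2}\Big),\qquad \mathcal N(X,X'):=\big(1-\zeta(y,y')\big)K(X-X'),
$$
with $\zeta:=0$ on $Z\times Z$. The kernel $\mathcal N$ is symmetric, and $0\le\mathcal N\le K$. For $y\in U$, it vanishes if $|y-y'|\le R(y)$ and equals $K$ if $|y-y'|\ge3R(y)$.

Let $P_y:=S_{\varepsilon(y)}\times\mathbb R^m$. For $\mathbf C\subseteq F\subseteq E[2\varepsilon]$, define
$$
H_F(X):=2\int\mathcal N(X,X')\,(\chi_F-\chi_{P_y})(X')\,dX' .
$$

**Lemma 5.1.** *The function $H_F$ is smooth, and $\|H_F\|_{C^j(B_4)}\le C_j\delta$ for every $j$.*

*Proof.* Write $H_F=H_1-H_2$, where $H_1$ and $H_2$ are the integrals of $2\mathcal N(X,\cdot)$ over $F\setminus\mathbf C$ and $P_y\setminus\mathbf C$.

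For $X\in B_4$, every derivative of $\mathcal N$ is bounded by
$$
C\max\{R(y),R(y')\}^{-N}(1+|X'|)^{-n-s},
$$
with $C$ and $N$ depending on its order. This remains true after applying powers of $x'\cdot\nabla_{x'}$. Moreover, by (3.6),
$$\int_{S_\lambda\setminus\mathcal C}(1+|X'|)^{-n-s}dx'\le C\lambda(1+|y'|)^{-m-1-s}.$$

We may therefore differentiate $H_1$ under the integral sign. By (5.1), each derivative is bounded by $C\int_U\varepsilon R^{-N}dy'\le C\delta$.

The function $H_2$ vanishes for $y\in Z$. For $y\in U$,
$$
H_2(X)=2\varepsilon(y)^k\int_{\mathbb R^m}\int_{S\setminus\mathcal C}\mathcal N\big(X,(\varepsilon(y)x',y')\big)\,dx'\,dy' .
$$
A derivative falling on $\varepsilon$ produces a derivative of $\log\varepsilon$ times the operator $k+x'\cdot\nabla_{x'}$. All derivatives of $\log\varepsilon$ are bounded by powers of $1/R$. Hence every derivative of $H_2$ is bounded by $C\varepsilon(y)R(y)^{-N}$ for some $N$. By (5.1), this quantity is $O(\delta)$ and vanishes to infinite order at $Z$. ∎

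### 5.2. Barriers

For $y\in U$ we define
$$
T^\pm(y):=\big\{x:\ \mathsf d_{(1\pm\delta)\varepsilon(y)}(x)\pm\mu(y)\,b(|x|/R(y))<0\big\}.
$$
We set $T^\pm(y):=\mathcal C$ for $y\in Z$, and $G^\pm:=\{(x,y):x\in T^\pm(y)\}$.

By (3.2), we have $\mu\le C\delta^2\psi_\varepsilon(|x|)$ for $\varepsilon/4\le|x|\le2R$. For small $\delta$, (3.5) thus gives
$$
S_{(1-\delta)\varepsilon}\subseteq T^-\subseteq S_{(1-\delta/2)\varepsilon},\qquad S_{(1+\delta/2)\varepsilon}\subseteq T^+\subseteq S_{(1+\delta)\varepsilon}. \tag{5.2}
$$

**Proposition 5.2.** *If $\delta$ is small, then $\pm\big(\mathcal M[G^\pm]+H_{G^\pm}\big)>0$ on $\partial G^\pm\cap\{y\in U\}$.*

*Proof.* We treat $G^+$; the proof for $G^-$ is the same after taking complements. Fix $X=(x,y)\in\partial G^+$ with $y\in U$. The functions $R$, $\varepsilon$, $\mu$ and $\rho$ are evaluated at $y$. Set
$$T:=T^+(y),\qquad Q:=T\times\mathbb R^m,\qquad \omega:=\psi_\varepsilon(|x|+R)\,R^{-1-s}.$$
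Then $\mathcal M[G^+](X)+H_{G^+}(X)=I_1+I_2-I_3$, where
$$
I_1:=\mathcal M[Q](X),\qquad I_2:=2\int_{Q\setminus P_y}\mathcal N(X,\cdot),\qquad I_3:=2\,\mathrm{p.v.}\!\int(\chi_{G^+}-\chi_Q)\,\zeta\,K(X-\cdot).
$$

**Estimate of $I_1$.** We claim that
$$
I_1\ge c\,\mu\,|x|^{-1-s}\chi_{\{|x|\le R/2\}}-C\delta^2\omega. \tag{5.3}
$$
Let $S':=S_{(1+\delta)\varepsilon}$, with signed distance $\mathsf d$.

Suppose first that $|x|\le R/2$, so that $x=p-\mu\nu_p$ with $p\in\partial S'$. The parallel set $\{\mathsf d<-\mu\}$ is contained in the minimizer $S'-\mu\nu_p$ and touches it at $x$. Since $S'=-S'$, the normal at $-p$ is $-\nu_p$. Near $-p$, the two sets therefore differ by a layer of volume at least $c\mu|p|^{k-1}$. It follows that
$$\mathcal M[\{\mathsf d<-\mu\}](x)\ge c\mu|x|^{-1-s}.$$
The set $T$ differs from the parallel set only in $\{-\mu\le\mathsf d<0\}\setminus B_R$. This changes the curvature by at most $C\mu R^{-1-s}\le C\delta^2\omega$.

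For $|x|\ge R/2$ we compare $T$ with $S'$, noting that $|T\Delta S'|\le C\mu R^{k-1}$. If $|x|\le4R$, the two sets are $C\mu/R$-close in $C^2$ near $x$ at scale $R$, and Lemma 2.2 gives $|I_1|\le C\mu R^{-1-s}$. If $|x|\ge4R$, then $|I_1|\le C\mu R^{k-1}|x|^{-k-s}$. By (3.3), both bounds are at most $C\delta^2\omega$. This proves (5.3).

**Estimate of $I_2$.** By (5.2) and (3.5),
$$|(T\setminus S_\varepsilon)\cap B_{4R}(x)|\ge c\,\delta\,\psi_\varepsilon(|x|+R)R^{k-1}.$$
Integrating over $3R\le|y'-y|\le4R$, where $\mathcal N=K$, we find
$$
I_2\ge c\,\delta\,\omega. \tag{5.4}
$$

**Estimate of $I_3$.** Let $\mathsf f(x',y')$ be the function defining $T^+(y')$, and abbreviate $\psi_\varepsilon=\psi_\varepsilon(|x'|)$. By (3.5) and (5.1), near $\partial T$ and for $|y'-y|\le3R$,
$$
|D_{y'}^i\mathsf f|\le \frac{C\psi_\varepsilon}{\rho^{2i}}\ \ (i=1,2),\qquad |D_{x'}D_{y'}\mathsf f|\le \frac{C\psi_\varepsilon}{\rho^{2}|x'|},\qquad |D_{x'}^2\mathsf f|\le \frac C{|x'|},\qquad |D_{x'}\mathsf f|\ge\frac12.
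$$
By the implicit function theorem, for $|z|\le3R$ the boundary of $T^+(y+z)$ is a normal graph $\phi(q,z)$ over $\partial T$, with
$$\phi(q,0)=0,\qquad |D_z^i\phi|\le C\rho^{-2i}\psi_\varepsilon(|q|)\quad(i=1,2).$$
In particular $|\phi|\le C\delta^2|q|$.

Next, for $t:=|z|$,
$$
\int_{\partial T}\psi_\varepsilon(|q|)\,K(x-q,z)\,d\sigma_q\le C\psi_\varepsilon(|x|+t)\,t^{-m-1-s}.
$$
Indeed, where $|q|\ge(|x|+t)/4$ we use (3.2). Elsewhere $K\le C(|x|+t)^{-n-s}$, and we use (3.3) together with $\gamma<k-1$.

For $|z|\le R$, where $\zeta=1$, we pair $z$ with $-z$ in Lemma 4.1. For $R\le|z|\le3R$, we use that lemma with $\phi_2=0$. Since $R/\rho^2=\delta^2$, we obtain
$$
|I_3|\le C\rho^{-4}\int_0^R\psi_\varepsilon(|x|+t)\,t^{-s}\,dt+C\delta^2\omega .
$$
If $|x|\ge R/2$, the first term is at most $C\delta^4\omega$. If $|x|\le R/2$, then (3.3) and $\gamma<2$ give
$$\psi_\varepsilon(|x|+t)\le C\psi_\varepsilon(R)R^2(|x|+t)^{-2},$$
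and the first term is at most $C\delta^4\psi_\varepsilon(R)|x|^{-1-s}$. Therefore
$$
|I_3|\le C\delta^2\mu\,|x|^{-1-s}\chi_{\{|x|\le R/2\}}+C\delta^2\omega. \tag{5.5}
$$

The proposition follows from (5.3), (5.4) and (5.5). ∎

### 5.3. Solution of the truncated problem

**Proposition 5.3.** *For small $\delta$ there is a set $E$, with $G^-\subseteq E\subseteq G^+$, that has the following properties in $B_2$.*

1. *The boundary $\partial E$ is smooth outside $\{0\}\times Z$, and there $\mathcal M[E]+H_E=0$.*
2. *At every point of $\{0\}\times Z$, the blow-ups of $E$ converge to $\mathbf C$.*
3. *If $X=(x,y)\in\partial E$ and $x\ne0$, then $\partial E\cap B_{c|x|}(X)$ is a normal graph over $\partial P_y$ of a function $\phi$ with $|D^i\phi|\le C_i\,\delta^{1/2}|x|^{1-i}$ for all $i\ge0$.*

*Proof.* Let $E_0:=E[\varepsilon]$. Among the sets with $G^-\subseteq F\subseteq G^+$ and $F=E_0$ outside $B_3$, we minimize
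$$
\mathcal E(F):=\operatorname{Per}_s(F,B_3)+\int H_{E_0}\,w+\iint\mathcal N(X,X')\,w(X)\,w(X'),\qquad w:=\chi_F-\chi_{E_0}.
$$
By the bounds in the proof of Lemma 5.1 and dominated convergence, the last two terms are continuous under $L^1$ convergence. So a minimizer $E$ exists.

For admissible $F$, with $v:=\chi_F-\chi_E$,
$$
\mathcal E(F)-\mathcal E(E)=\mathscr J^{H_E}(F)-\mathscr J^{H_E}(E)+\iint\mathcal N(X,X')\,v(X)\,v(X'). \tag{5.6}
$$
The last term vanishes if $E\Delta F\subseteq B_{R(y)/4}(x,y)$ for some $(x,y)$ with $y\in U$.

**The obstacles are not touched.** Suppose that $X=(x,y)\in\partial E\cap\partial G^+\cap B_3$ and $y\in U$. By (5.2), removing a small subset of $E$ near $X$ is admissible. Using $\mathcal N\le K$, (5.6) and Lemma 2.1, we get
$$
\mathcal M[G^+](X)+H_{G^+}(X)\le \mathcal M[G^+](X)+2\int_{G^+\setminus E}K(X-\cdot)+H_E(X)\le0 .
$$
This contradicts Proposition 5.2. The same argument applies to $G^-$. Hence $E$ minimizes $\mathscr J^{H_E}$ near each point of $\partial E\cap B_3\cap\{y\in U\}$.

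**Regularity.** Let $X=(x,y)\in\partial E\cap B_{5/2}$ with $y\in U$, and set $r:=\min\{|x|,R(y)\}$. Near $X$, the sets $G^\pm$ have uniform $C^2$ bounds at scale $r$. By (F4), they are $Cr^{-s}$-minimal in $B_{cr}(X)$.

If $E\Delta F\subseteq B_{cr}(X)$, then $(F\cap G^+)\cup G^-$ is admissible. By submodularity, its perimeter exceeds that of $F$ by at most $Cr^{-s}|E\Delta F|$. Thus (5.6) shows that $E$ is $Cr^{-s}$-minimal in $B_{cr}(X)$.

In this ball, $\partial E$ lies within $C\delta\varepsilon(y)\le C\delta r$ of $\partial P_y$. We decrease $c$, and then $\delta$, so that (F2) applies. It shows that $\partial E$ is a smooth graph there, with uniform bounds of every order at scale $r$.

We now interpolate these bounds with the bound on the height. If $|x|\le R(y)$, this gives (3).

In the region $|x|\ge R(y)/2$, both $\partial E$ and $\partial P_y$ lie within $C\varepsilon(y)$ of $\partial\mathbf C$. By interpolation and (5.1), they are graphs over $\partial\mathbf C$ whose derivatives of every order are $O(R^N)$ for all $N$. The graph function of $\partial E$ therefore extends smoothly by zero across $\{x\ne0,\ y\in Z\}$. This proves (3) in the remaining cases.

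The equation in (1) holds for $y\in U$ by local minimality. For $y\in Z$ it holds by the definition of $H_E$, because then $\mathcal N=K$, $P_y=\mathbf C$ and $\mathcal M[\mathbf C]=0$. Also, $(0,y)\notin\partial E$ for $y\in U$. This proves (1).

Finally, (2) follows from $\mathbf C\subseteq E\subseteq E[2\varepsilon]$ and (3.6). ∎

## 6. Minimality and proof of Theorem 1.2

Let $E$ be given by Proposition 5.3, and let $H$ be $H_E$ multiplied by a fixed cutoff in $C_c^\infty(B_4)$ that equals $1$ in $B_2$. By Lemma 5.1, $H\to0$ in every $C^j$ as $\delta\to0$.

A minimizer $F$ of $\mathscr J^H$ in $B_1$ with external datum $E$ exists [DVV, Theorem 1.13]. It remains to show that every such $F$ equals $E$ when $\delta$ is small.

Suppose that this fails along a sequence $\delta\to0$. We omit its index and pass freely to subsequences. We treat the case $|F\setminus E|>0$. The case $|E\setminus F|>0$ is identical after taking complements and reversing the order of the leaves $S_\lambda$, $\lambda\in\mathbb R$.

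### 6.1. A weighted blow-up

With $\vartheta$ as in Lemma 3.2, set
$$
\vartheta_\lambda(x):=\lambda^{-2}\vartheta(x/\lambda),\qquad\vartheta_0(x):=|x|^{-2},\qquad\Theta(x,y):=\vartheta_{\varepsilon(y)}(x).
$$
Then $\Theta\simeq(|x|+\varepsilon(y))^{-2}$ and $\Theta\le|x|^{-2}$. The function $\vartheta_\lambda(x)$ is smooth for $\lambda\ge0$ and $(x,\lambda)\ne0$. By Lemmata 2.3 and 3.2,
$$
J\vartheta_\lambda<0\quad\text{on }\partial S_\lambda\setminus\{0\},\qquad\text{for every }\lambda\ge0. \tag{6.1}
$$

The continuous function $\operatorname{dist}(\cdot,E)/\Theta$ attains a positive maximum on the support of $\chi_F$, at a point $X_*=(x_*,y_*)\in\overline{B_1}$. We move $(0,y_*)$ to the origin and divide lengths by $|x_*|+\varepsilon(y_*)\in(0,2]$, keeping the same names for the rescaled objects.

After this rescaling,
$$
F\subseteq\{\operatorname{dist}(\cdot,E)\le t\Theta\},\qquad\operatorname{dist}(X_*,E)=t\Theta(X_*),\qquad\Theta(X_*)\simeq1. \tag{6.2}
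$$
Here $0<t\le C$, because $\operatorname{dist}(X_*,\partial E)\le C$.

Moreover, $\|H\|_{C^1}\to0$, and $\varepsilon$ converges in $C^\infty_{\rm loc}$ to a constant $\lambda_0\in[0,1]$. By (5.2),
$$E\to E_\infty:=S_{\lambda_0}\times\mathbb R^m\qquad\text{in }L^1_{\rm loc}.$$
By Proposition 5.3(3), the convergence is smooth on compact subsets of $\{x\neq0\}$, within the image of $B_2$.

### 6.2. The parameter $t$ tends to zero

Fix $\lambda_0<\lambda'<\lambda$. Set $Q:=S_\lambda\times\mathbb R^m$, $A:=F\setminus Q$ and $A_T:=A\cap\{|y|<T\}$.

By (6.2), (3.7) and $\gamma<2$, there is $M$ such that, for every fixed $T$ and all small $\delta$,
$$
E\cap\{|y|\le T+1\}\subseteq Q,\qquad F\cap\{|x|\ge M,\ |y|\le T+1\}\subseteq S_{\lambda'}\times\mathbb R^m .
$$
Thus $A_T\subseteq(F\setminus E)\cap\{|x|\le M\}$. We may therefore remove $A_T$ from $F$, and add it to the entire minimizer $Q$. This gives
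$$
\mathcal L(A_T,F^c)\le\mathcal L(A_T,F\setminus A_T)+\|H\|_{L^\infty}|A_T|,\qquad \mathcal L(A_T,Q)\le\mathcal L(A_T,Q^c\setminus A_T).
$$
Adding these inequalities and cancelling the common terms, we obtain
$$
2\mathcal L(A_T,Q\setminus F)\le2\mathcal L(A_T,A\setminus A_T)+\|H\|_{L^\infty}|A_T| .
$$

The set $Q\setminus F$ contains $\big((S_\lambda\setminus S_{\lambda'})\setminus B_M\big)\times\{|y|\le T+1\}$. So the left-hand side is at least $c|A_T|$, with $c$ independent of $T$. Since $A\setminus A_T\subseteq\{|y|\ge T\}$, for small $\delta$ we get
$$
|A_T|\le C\int_{A_T}(T-|y|)^{-s}\,dX .
$$

Let $a$ be a weak-$*$ limit of $\chi_A$. It is supported in $\{|x|\le M\}$, and
$$\int_{\{|y|<T\}}a\,dX\le C\int_{\{|y|<T\}}a\,(T-|y|)^{-s}\,dX\qquad\text{for all }T>0.$$
Multiplying by $e^{-T/L}$ and integrating in $T$ yields
$$
L\int a\,e^{-|y|/L}\,dX\le CL^{1-s}\int a\,e^{-|y|/L}\,dX .
$$
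For large $L$, this forces $a=0$. Letting $\lambda\downarrow\lambda_0$, we conclude that $\chi_{F\setminus E}\to0$ in $L^1_{\rm loc}$.

If $t\ge c$, a ball of fixed radius around $X_*$ is disjoint from $E$. Every subset of $F$ in this ball can be removed, so (F1) bounds the measure of $F$ in it from below. This is a contradiction, and hence $t\to0$.

### 6.3. Linearization and conclusion

Since $t\to0$, we have $X_*\to(p,0)$ with $p\in\partial S_{\lambda_0}$. Here $p\ne0$, because $|p|\ge\lambda_0$ and $|p|+\lambda_0=1$. Let $\overline X$ be the projection of $X_*$ onto $\partial E$.

Let $D$ be the part of $\{0<\operatorname{dist}(\cdot,E)\le t\Theta\}$ that lies in the image of $B_{3/2}$, and set $G:=E\cup D$. Then $F\subseteq G$. Near $X_*$, the boundary of $G$ is a smooth normal graph over $\partial E$, whose height divided by $t$ converges smoothly to $\vartheta_{\lambda_0}$.

Subsets of $F$ close to $X_*$ are disjoint from $E$, so they can be removed. Lemma 2.1 and Proposition 5.3 give
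$$
\mathcal M[G](X_*)-\mathcal M[E](\overline X)\le H(\overline X)-H(X_*)=o(t). \tag{6.3}
$$

We now bound the left-hand side from below. Let $K_\tau:=(1-b(|\cdot|/\tau))K$. By Lemma 2.2, it equals
$$
-2\int_DK_\tau(X-X_*)\,dX-2\int_E\big(K_\tau(X-X_*)-K_\tau(X-\overline X)\big)\,dX+O(t\,\tau^{1-s}). \tag{6.4}
$$
We have $(X_*-\overline X)/t\to\vartheta_{\lambda_0}(p)\,\nu_p$. By the divergence theorem, the second integral divided by $t$ converges to
$$
-\vartheta_{\lambda_0}(p)\int_{\partial E_\infty}\nu_p\cdot\nu\;K_\tau(\cdot-(p,0))\,d\sigma .
$$

For the first integral we must control $D$ near the axis and at infinity. On a dyadic shell $|x|\simeq r$ with $r\ge Ct^{1/3}$, the set $D$ lies within $Ctr^{-2}$ of $\partial E$, which has bounded geometry at scale $r$ by Proposition 5.3(3). Summing over the shells, and bounding the remaining core by its volume, we obtain
$$
|D\cap\{|x|\le r,\ |y|\le T\}|\le C\,T^m\big(t\,r^{k-3}+t^{k/3}\big)\qquad\text{for }0<r\le T .
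$$
Since $k>3$, the regions $\{|x|\le r\}$ and $\{|X|\ge T\}$ contribute arbitrarily small multiples of $t$ when $r$ is small and $T$ is large. On the remaining compact set the convergence is smooth. Hence
$$
\limsup_{\delta\to0}\frac1t\int_DK_\tau(X-X_*)\,dX\le\int_{\partial E_\infty}\vartheta_{\lambda_0}\,K_\tau(\cdot-(p,0))\,d\sigma .
$$

We insert these limits into (6.4) and let $\tau\to0$. For a constant $c>0$, (6.1) then gives
$$
\liminf_{\delta\to0}\frac{\mathcal M[G](X_*)-\mathcal M[E](\overline X)}t\ge-c\,J\vartheta_{\lambda_0}(p)>0 .
$$
This contradicts (6.3).

Thus $E$ is the unique minimizer for small $\delta$. Its singular set is described by Proposition 5.3, and Theorem 1.2 is proved. ∎

## 7. Proof of Theorem 1.5

Let $E$ and $H$ be as in Theorem 1.2. By construction, $E\Delta\mathbf C$ lies within distance $1$ of $\partial\mathbf C$. Fix unit vectors $e\notin\overline{\mathbf C}$ and $e'\in\mathbf C$. For large $L$, let $E'$ be obtained from $E$ by adding the cube $Le+[0,10]^n$ and removing the cube $Le'+[0,10]^n$.

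The leading contributions of the two cubes cancel. Hence
$$H_L:=K*(\widetilde\chi_{E'}-\widetilde\chi_E)$$
is $O(L^{-n-s-1})$ in every $C^i(B_2)$.

Let $f\in C_c^\infty(B_2)$ be $H-H_L$ multiplied by a fixed cutoff that equals $1$ in $B_1$. Set
$$
g:=-\tfrac12\partial_1\cdots\partial_nf,\qquad \mathcal K(X):=K(X)+g(Le-X)+g(Le+X).
$$
In $B_3(-Le)$ the set $E'$ is empty, and in $B_3(Le)$ it is an orthant. Since $\int g=0$, for $X\in B_1$ we get
$$
\int(\mathcal K-K)(X'-X)\,\widetilde\chi_{E'}(X')\,dX'=-2\int_{[0,\infty)^n}g(X-Y)\,dY=H(X)-H_L(X).
$$

The kernels $\mathcal K$ and $K$ agree on differences of points of $B_1$. Consequently, as functionals of $F\cap B_1$, the perimeter $\operatorname{Per}_{\mathcal K}$ with datum $E'$ and the functional $\mathscr J^H$ with datum $E$ differ by a constant. So $E'$ is the unique minimizer, and it agrees with $E$ in $B_1$.

Finally, $\kappa:=\mathcal K/K-1$ is even and satisfies
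$$\|\kappa\|_{C^j}\le C\big(L^{-1}+L^{n+s}\|H\|_{C^{n+j}}\big).$$
It suffices to choose first $L$ large and then $H$ small. ∎

## Appendix A. Proofs of Lemmata 2.1 and 2.2

*Proof of Lemma 2.1.* We follow the calibration argument of [Ca]. Let $X_0=0$ and $w(X):=\mathsf d_G(X)-|X|^2$, where $\mathsf d_G$ is the signed distance from $\partial G$. For small $\tau$ and $\eta\ll\tau^2$, the set $A:=F\cap B_\tau\cap\{w>-\eta\}$ has positive measure and lies in $B_{\sqrt\eta}$. By hypothesis,
$$
\int_A\int_{A^c}\widetilde\chi_F(X')K(X-X')\,dX'\,dX\le-\int_Ah .
$$

For $X\in A$ and $X'\in B_\tau\setminus A$, we have $\widetilde\chi_F(X')\ge\operatorname{sgn}(w(X')-w(X))$. By antisymmetry, the integral of this sign can be extended to $X'\in A$ as a principal value. The level sets of $w$ are uniformly $C^2$. Hence the points $X'\in B_\tau$ contribute at least $-C(\tau^{1-s}+\sqrt\eta\,\tau^{-1-s})|A|$.

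Dividing by $|A|$ and letting $\eta\to0$, we obtain
$$
\int_{B_\tau^c}\widetilde\chi_F\,K\le-h(0)+C\tau^{1-s}.
$$
We conclude by writing $\widetilde\chi_F=\widetilde\chi_G+2\chi_{G\setminus F}$ and letting $\tau\to0$. ∎

*Proof of Lemma 2.2.* Set
$$
W(r,\theta):=\int_0^\theta b\big(r\sqrt{1+\xi^2}/\tau\big)(1+\xi^2)^{-\frac{n+s}2}d\xi,\qquad
\mathcal W_f(z):=W\Big(|z|,\frac{f(z)}{|z|}\Big)+W\Big(|z|,\frac{f(-z)}{|z|}\Big).
$$
After integrating in the vertical variable and symmetrizing in $z\in\mathbb R^{n-1}$, the integral in the statement becomes
$$
\frac12\int_{\{|z|\le2\tau\}}\big(\mathcal W_{f_1}(z)-\mathcal W_{f_2}(z)\big)\,|z|^{1-n-s}\,dz .
$$
The function $W$ is odd in $\theta$, with bounded first and second derivatives in $\theta$. So $\mathcal W_f(z)$ is the product of $(f(z)+f(-z))/|z|$ and the average of $\partial_\theta W$ between $-f(-z)/|z|$ and $f(z)/|z|$. It follows that
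$$|\mathcal W_{f_1}(z)-\mathcal W_{f_2}(z)|\le C_M|z|\,\|f_1-f_2\|_{C^2},$$
which gives the claim. ∎
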